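\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}

\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cX}{\mathscr{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\erre}{\mathbb{R}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\DeclareMathOperator{\dom}{dom}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}

\numberwithin{equation}{section}

\title{A short proof of well-posedness for doubly nonlinear SPDEs\\
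  with singular drift in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Marinelli
  and Scarpa on strong solutions to SPDEs with multiplicative Wiener
  noise and drift $-\div\gamma(\nabla\cdot)+\beta(\cdot)$, where
  $\gamma$ and $\beta$ are multivalued subdifferentials of arbitrary
  growth. The drift is never regularized and no generalized It\^o
  formula is needed. The proof also shows that the symmetry
  conditions on the potentials can be dropped for existence.
\end{abstract}

\section{Introduction}
Given $T>0$ and a smooth bounded domain $D\subset\erre^d$, consider
the problem
\begin{equation}
  \label{eq:0}
  \begin{cases}
    du - \div\gamma(\nabla u)\,dt + \beta(u)\,dt \ni B(t,u)\,dW
    &\text{in } (0,T)\times D,\\
    u=0 &\text{on } (0,T)\times\partial D,\\
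    u(0)=u_0 &\text{in } D.
  \end{cases}
\end{equation}
Here $\gamma$ and $\beta$ are the subdifferentials of finite convex
functions on $\erre^d$ and $\erre$, $W$ is a cylindrical Wiener
process, and $B$ is a Lipschitz map from $L^2(D)$ into a space of
Hilbert--Schmidt operators. The hypotheses are listed in
\S\ref{sec:main}.

Without polynomial bounds on $\gamma$ and $\beta$, the variational
theory of Pardoux \cite{Pard} and Krylov and Rozovskii \cite{KR} does
not apply. Scarpa \cite{Sca} removed the bound on $\beta$, and
Marinelli and Scarpa \cite{MS1,MS2} removed the one on $\gamma$ when
$\beta=0$. The general case is the main theorem of \cite{MS}. Its
proof starts from Yosida approximations with added viscosity and
spatially smooth noise. Weak limits are taken for each fixed $\omega$,
and a separate argument restores their measurability. An It\^o formula
for drifts that are merely integrable then identifies the limits and
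gives continuity in time. A second limit removes the smoothness of the
noise, and a fixed point argument concludes. The shorter argument of
\cite{MS2} uses weak compactness on $\Omega\times(0,T)\times D$ and an
energy identity in expectation, but it covers only $\beta=0$ and does
not give continuous trajectories. The more recent work \cite{GWWZ}, on
single-valued fluxes with isotropic Musielak--Orlicz growth below an
exponential bound, also relies on a generalized It\^o formula.

Our purpose is to prove the theorem of \cite{MS} in full with a single
approximation and only the ordinary It\^o formula. We leave the drift
as it is and smooth the noise, so that the approximate problem is a
deterministic gradient flow in $L^2(D)$. One estimate shows that the
approximate solutions are Cauchy in $L^2(\Omega;C([0,T];L^2(D)))$,
which gives at once a continuous predictable limit and its Lipschitz
dependence on the data. The same estimate controls the defect in the
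Fenchel--Young inequality between any two approximations, and this
identifies the nonlinear terms. Uniqueness is a deterministic
computation with time averages. We use no result from
\cite{MS1,MS2,MS,Sca}. Apart from textbook functional analysis and
stochastic calculus, the only input is Br\'ezis' theorem on gradient
flows in Hilbert spaces, recalled in \S\ref{ssec:add}.

Several ingredients have a history. Smoothing the driving path in time
and comparing the resulting solutions is the method of R\u{a}\c{s}canu
\cite{Ras}, and Steps 1--3 in \S\ref{ssec:add} are a version of it. It
yields generalized solutions, whose drift term is a function of
bounded variation in a dual space. The additional work here is to
obtain predictable pointwise selections of $\gamma(\nabla u)$ and
$\beta(u)$, and uniqueness among all strong solutions. The
identification step is an $L^1$ counterpart of a lemma of Br\'ezis,
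Crandall and Pazy \cite{BCP}, expressed through the Fenchel defect as
in \cite{BE}. Lemma~\ref{lm:dual} is a standard type of duality
argument (cf.~\cite{ET}). Lemma~\ref{lm:ibp} rests on the known
absence of a Lavrentiev gap for scalar convex functionals (see
\cite[Ch.~X]{ET} and the references in \cite{KRS}). We prove it
directly, applying the minmod function of numerical analysis to
finitely many translates. Weak $L^1$ compactness on the product space
and the final fixed point argument are used as in \cite{MS2}.

Section~\ref{sec:main} contains the statement and
Section~\ref{sec:proof} the proof.

\section{Main result}
\label{sec:main}
We write $H:=L^2(D)$, with norm $\norm{\cdot}$ and scalar product
$\ip{\cdot}{\cdot}$. The process $W$ is a cylindrical Wiener process
on a separable Hilbert space $U$, defined on a stochastic basis
$(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ with the usual conditions, and
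$\cL^2$ is the space of Hilbert--Schmidt operators from $U$ to
$H$. The assumptions are those of \cite{MS}.
\begin{itemize}
\item[(A1)] $u_0\in L^2(\Omega,\cF_0;H)$. The map
  $B:\Omega\times[0,T]\times H\to\cL^2$ is progressively measurable
  for each fixed value of its last argument, and, for a constant $N_B$
  and all $\omega,t,x,y$,
  \[
    \norm{B(\omega,t,x)}_{\cL^2}\le N_B(1+\norm{x}),\qquad
    \norm{B(\omega,t,x)-B(\omega,t,y)}_{\cL^2}\le N_B\norm{x-y}.
  \]
\item[(A2)] $\gamma=\partial k$ and $\beta=\partial j$, where
  $k:\erre^d\to\erre_+$ and $j:\erre\to\erre_+$ are convex and vanish
  at the origin, and $k$ is superlinear, i.e.\ $k(x)/\abs{x}\to\infty$
  as $\abs{x}\to\infty$.
\item[(A3)] $\limsup_{\abs{x}\to\infty}k(x)/k(-x)<\infty$ and
  $\limsup_{\abs{x}\to\infty}j(x)/j(-x)<\infty$. (The case $j=0$ is
  allowed.)
\end{itemize}

Test functions are taken in a separable Hilbert space $V_0$ that is
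continuously embedded in $W^{1,\infty}(D)\cap H^1_0(D)$. It is
understood to contain $C_c^\infty(D)$, as do both choices made in
\cite{MS}, namely $H^m_0(D)$ and $(I-\Delta)^{-m}H$ with $m$ large. We
view $H$ and $L^1(D)$ as subspaces of $V_0'$. For $\eta\in L^1(D)^d$,
the element $\div\eta$ of $V_0'$ is
$\phi\mapsto-\int_D\eta\cdot\nabla\phi$.

\begin{defi}
  A triplet $(u,\eta,\xi)$ of adapted processes is a strong solution
  to \eqref{eq:0} if $\eta\in\gamma(\nabla u)$ and $\xi\in\beta(u)$
  a.e.\ in $\Omega\times(0,T)\times D$ and, almost surely,
  \begin{gather*}
    u\in C([0,T];H)\cap L^1(0,T;W^{1,1}_0(D)),\qquad
    \abs{\eta},\ \xi,\ \eta\cdot\nabla u+\xi u\in L^1((0,T)\times D),\\
    u(t)+\int_0^t(-\div\eta+\xi)\,ds=u_0+\int_0^tB(s,u(s))\,dW(s)
    \quad\text{in } V_0'\quad\forall t\in[0,T].
  \end{gather*}
\end{defi}

\begin{thm}[Marinelli and Scarpa]
  \label{thm:main}
  Under \emph{(A1)--(A3)}, problem \eqref{eq:0} has a predictable
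  strong solution $(u,\eta,\xi)$ such that
  \begin{gather*}
    u\in L^2(\Omega;C([0,T];H))\cap L^1(\Omega;L^1(0,T;W^{1,1}_0(D))),\\
    \abs{\eta},\ \xi,\ \eta\cdot\nabla u,\ \xi u
    \in L^1(\Omega\times(0,T)\times D).
  \end{gather*}
  Any two strong solutions with these integrability properties have
  the same $u$ and the same $-\div\eta+\xi$, the latter as an element
  of $L^1(\Omega;L^1(0,T;V_0'))$. The map $u_0\mapsto u$ is Lipschitz
  continuous from $L^2(\Omega,\cF_0;H)$ to $L^2(\Omega;C([0,T];H))$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Integration by parts and duality}
The two nonlinearities can be handled as one. For
$(p,r)\in\erre^d\times\erre$ and $\zeta=(\eta,\xi)$, set
\[
  K(p,r):=k(p)+j(r),\qquad Lv:=(\nabla v,v),\qquad
  L^*\zeta:=-\div\eta+\xi.
\]
Then $L^*:L^1(D)^{d+1}\to V_0'$ is bounded, and the two inclusions in
the definition of solution read $\zeta\in\partial K(Lu)$. The convex
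conjugate $K^*$ is nonnegative and vanishes at $0$. It is superlinear,
because $K^*(b)\ge R\abs{b}-\max_{\abs{a}\le R}K(a)$ for all
$R>0$. The Fenchel defect
\[
  \Gamma(a,b):=K(a)+K^*(b)-a\cdot b\in[0,\infty]
\]
is lower semicontinuous, convex in each variable separately, and zero
exactly when $b\in\partial K(a)$.

We shall use two classical facts about $L^1$ over a finite measure
space.
\begin{itemize}
\item[(F1)] A family on which the integral of a nonnegative
  superlinear function is bounded is relatively weakly (sequentially)
  compact, by the theorems of de la Vall\'ee Poussin and
  Dunford--Pettis.
\item[(F2)] If $g(x,z)\in[0,\infty]$ is measurable, and convex and
  lower semicontinuous in $z$, then $z\mapsto\int g(x,z(x))$ is weakly
  lower semicontinuous, by the lemmata of Fatou and Mazur.
\end{itemize}

Define $\varphi:H\to[0,\infty]$ by $\varphi(v):=\int_DK(Lv)$ if
$v\in W^{1,1}_0(D)$, and $\varphi(v):=\infty$ otherwise. This
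functional is convex, with $\varphi(0)=0$. It is also lower
semicontinuous. Indeed, if $v_n\to v$ in $H$ and $\varphi(v_n)\le c$,
then by (F1) a subsequence of $(v_n)$ converges to $v$ weakly in
$W^{1,1}_0(D)$, and (F2) gives $\varphi(v)\le c$. Let
$\varphi^*\ge0$ be its conjugate on $H$. Note that $\varphi$ is
bounded on bounded subsets of $V_0$. If $\kappa$ is its supremum on
the unit ball of $V_0$, the Fenchel--Young inequality gives
\begin{equation}
  \label{eq:young}
  \abs{\ip{f}{v}}\le\norm{v}_{V_0}\bigl(\kappa+\varphi^*(f)\bigr)
  \qquad\forall f\in H,\ v\in V_0.
\end{equation}

\begin{lemma}
  \label{lm:ibp}
  Let $\zeta\in L^1(D)^{d+1}$ satisfy $K^*(\zeta)\in L^1(D)$ and
  $f:=L^*\zeta\in H$. Then, for every $v\in\dom\varphi$,
  \begin{equation}
    \label{eq:ibp}
    \int_D\Gamma(Lv,\zeta)\le\varphi(v)+\int_DK^*(\zeta)-\ip{f}{v}.
  \end{equation}
  If also $-v\in\dom\varphi$, then $\ip{f}{v}=\int_D\zeta\cdot Lv$.
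\end{lemma}
\begin{proof}
  For $v\in C_c^\infty(D)$, \eqref{eq:ibp} holds with equality. By
  Fatou's lemma, \eqref{eq:ibp} passes from $v_n$ to $v$ whenever
  $v_n\to v$ in $H\cap W^{1,1}_0(D)$ and
  $\limsup_n\varphi(v_n)\le\varphi(v)$. Mollification does not
  increase $\varphi$ on functions with compact support in $D$, by
  Jensen's inequality, so \eqref{eq:ibp} holds for these. It remains
  to approximate an arbitrary $v\in\dom\varphi$ by such functions. We
  extend $v$ by zero, so that $v\in W^{1,1}(\erre^d)\cap L^2(\erre^d)$
  and $K(Lv)\in L^1(\erre^d)$.

  Near each boundary point, $D$ is the region below a graph in some
  direction. By compactness of $\partial D$, there are vectors
  $e_1,\dots,e_q$ such that, for all small $\delta>0$ and all
  $x\in\partial D$, one of the points $x+\delta e_i$ lies outside
  $\overline D$. With $e_0:=0$, the set
  $D_\delta:=\bigcap_{i=0}^q(\overline D-\delta e_i)$ is therefore a
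  compact subset of $D$. Write $\tau_iw:=w(\cdot+\delta e_i)$ and put
  \[
    v_\delta:=\min_{0\le i\le q}\tau_iv^+-\min_{0\le i\le q}\tau_iv^-.
  \]
  This function belongs to $W^{1,1}(\erre^d)$ and vanishes outside
  $D_\delta$. Recall that two Sobolev functions have the same gradient
  a.e.\ on the set where they coincide. Hence, for $w=v^\pm$,
  \[
    \abs[\big]{\min_i\tau_iw-w}\le\sum_i\abs{\tau_iw-w},\qquad
    \abs[\big]{\nabla\min_i\tau_iw-\nabla w}
    \le\sum_i\abs{\tau_i\nabla w-\nabla w},
  \]
  so $v_\delta\to v$ in $H\cap W^{1,1}_0(D)$ as $\delta\to0$. At every
  point $v_\delta$ equals either $0$ or one of the $\tau_iv$. By the
  same property of gradients,
  \[
    0\le K(Lv_\delta)\le\sum_i\tau_iK(Lv)\quad\text{a.e.}
  \]
  The right-hand side converges in $L^1$, and $K(Lv_\delta)\to K(Lv)$
  in measure. Vitali's theorem gives $\varphi(v_\delta)\to\varphi(v)$,
  and \eqref{eq:ibp} follows.

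  Finally, \eqref{eq:ibp} says that $\zeta\cdot Lv$ is integrable and
  $\ip{f}{v}\le\int_D\zeta\cdot Lv$. Applying this to $-v$ as well
  proves the last claim.
\end{proof}

Let $S:=\Omega\times[0,T]$, with the predictable $\sigma$-algebra and
the measure $\P\otimes dt$, and let
$\cX:=L^1(S\times D)^{d+1}\simeq L^1(S;L^1(D)^{d+1})$. Thus elements
of $\cX$ are predictable by definition.

\begin{lemma}
  \label{lm:dual}
  If $F\in L^2(S;H)$ and $\int_S\varphi^*(F)<\infty$, then
  $F=L^*\zeta$ for some $\zeta\in\cX$ with
  $\int_{S\times D}K^*(\zeta)\le\int_S\varphi^*(F)$.
\end{lemma}
\begin{proof}
  Set $I(\zeta):=\int_{S\times D}K^*(\zeta)$ and
  \[
    \Psi(g):=\inf\{I(\zeta):\zeta\in\cX,\ L^*\zeta=g\},
    \qquad g\in L^1(S;V_0').
  \]
  By (F1) and (F2), the sublevel sets of $I$ are weakly compact. Since
  $L^*:\cX\to L^1(S;V_0')$ is weakly continuous, the infimum is
  attained when finite, and $\{\Psi\le c\}=L^*\{I\le c\}$ is weakly
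  compact. So $\Psi$ is convex, proper and lower semicontinuous.

  The dual of $L^1(S;V_0')$ is $L^\infty(S;V_0)$. Given $v$ in this
  space, let $\zeta$ be the element of least norm of $\partial K(Lv)$.
  It is a bounded element of $\cX$, because the minimal section of
  $\partial K$ is Borel and locally bounded. Therefore
  \[
    \Psi^*(v)\ge\int_{S\times D}\bigl(\zeta\cdot Lv-K^*(\zeta)\bigr)
    =\int_S\varphi(v).
  \]
  The Fenchel--Moreau theorem now gives
  \[
    \Psi(F)=\sup_v\Bigl(\int_S\ip{F}{v}-\Psi^*(v)\Bigr)
    \le\sup_v\int_S\bigl(\ip{F}{v}-\varphi(v)\bigr)
    \le\int_S\varphi^*(F).\qedhere
  \]
\end{proof}

\subsection{Existence with additive noise}
\label{ssec:add}
Let $\cC$ be the Banach space of adapted processes in
$L^2(\Omega;C([0,T];H))$. Let $\cM\subset\cC$ consist of the
martingales $M=x+\int_0^\cdot G\,dW$, with $x\in L^2(\Omega,\cF_0;H)$
and $G\in L^2(\Omega\times(0,T);\cL^2)$ progressively measurable. For
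these,
\[
  \E\norm{M(t)}^2=\E\norm{x}^2+\E\int_0^t\norm{G}_{\cL^2}^2\,ds.
\]
The equation with additive noise is
\begin{equation}
  \label{eq:add}
  u+\int_0^\cdot L^*\zeta\,ds=M\quad\text{in } V_0',
  \qquad \zeta\in\partial K(Lu)\quad\text{a.e.}
\end{equation}

We recall Br\'ezis' theorem \cite[Th\'eor\`eme~3.6 and
Lemme~3.1]{Bre}, valid for any convex lower semicontinuous
$\varphi:H\to[0,\infty]$ with $\varphi(0)=0$. \emph{For
  $x\in\dom\varphi$ and $f\in L^2(0,T;H)$ there is a unique
  $u\in H^1(0,T;H)$ with $u(0)=x$ and $f-u'\in\partial\varphi(u)$
  a.e. It satisfies
  \[
    \int_0^T\norm{u'}^2\le\int_0^T\norm{f}^2+2\varphi(x),\qquad
    \norm{u(t)-\tilde u(t)}\le\norm{x-\tilde x}+\int_0^t\norm{f-\tilde f},
  \]
  where $\tilde u$ is the solution with data $(\tilde x,\tilde f)$.}

To apply it we need noise that is differentiable in time. For a
function $g$ defined on $(-\infty,T]$ and $h>0$, write
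\[
  g_h(t):=\frac1h\int_{t-h}^tg(s)\,ds.
\]

\begin{lemma}
  \label{lm:noise}
  Given $M\in\cM$ and $\delta>0$, there exist a $V_0$-valued
  $\bar M\in\cM$ and an adapted process $Z$ with paths in
  $C^1([0,T];V_0)$ such that $Z(0)$ and $Z'$ are uniformly bounded in
  $V_0$, and
  \[
    \E\norm{M(T)-\bar M(T)}^2\le\delta,\qquad
    \norm{\bar M-Z}_{V_0}\le\delta\quad\text{on }\Omega\times[0,T].
  \]
\end{lemma}
\begin{proof}
  Choose an orthonormal basis of $H$ contained in $V_0$, and let $P_n$
  be the projection on its first $n$ vectors. Approximating $M$ by
  $1_{\{\norm{M(0)}\le n\}}P_nM$, we may assume that $M$ takes values
  in a finite-dimensional subspace of $V_0$ and that $M(0)$ is
  bounded. Set $M(t):=M(0)$ for $t<0$, and define the stopping time
  \[
    \sigma_h:=T\wedge\inf\Bigl\{t\ge0:\
    \max_{t-h\le s\le t}\norm{M(t)-M(s)}_{V_0}\ge\delta\Bigr\}.
  \]
  By uniform continuity of paths, almost surely $\sigma_h=T$ for all
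  small $h$. Since $M\in\cC$, dominated convergence shows that
  $\bar M:=M(\cdot\wedge\sigma_h)$ satisfies the first inequality once
  $h$ is small enough. Moreover,
  $\norm{\bar M(t)-\bar M(s)}_{V_0}\le\delta$ whenever
  $\abs{t-s}\le h$. Hence $Z:=\bar M_h$ satisfies the second
  inequality, with $Z(0)=M(0)$ and $\norm{Z'}_{V_0}\le\delta/h$.
\end{proof}

\begin{prop}
  \label{prop:ex}
  There are a map $\Sigma:\cM\to\cC$ and an absolute constant $N$ with
  the following properties. For every $M\in\cM$, the process
  $u=\Sigma M$ belongs to $L^1(S;W^{1,1}_0(D))$ and solves
  \eqref{eq:add} with some $\zeta\in\cX$ such that
  $K(Lu)+K^*(\zeta)\in L^1(S\times D)$. For all $M,\tilde M\in\cM$ and
  $t\in[0,T]$,
  \begin{equation}
    \label{eq:lip}
    \E\sup_{s\le t}\norm{\Sigma M(s)-\Sigma\tilde M(s)}^2
    \le N\E\norm{M(t)-\tilde M(t)}^2.
  \end{equation}
\end{prop}
\begin{proof}
  \emph{Step 1: approximation.} For $n\ge1$, let $(M_n,Z_n)$ be given
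  by Lemma~\ref{lm:noise} with $\delta=\delta_n:=2^{-n}$. For each
  $\omega$, Br\'ezis' theorem provides $u_n$ with
  \[
    u_n(0)=Z_n(0),\qquad F_n:=Z_n'-u_n'\in\partial\varphi(u_n).
  \]
  By its first estimate, $F_n$ is bounded in $L^2(0,T;H)$ uniformly in
  $\omega$, for each $n$. By its second, $u_n(t)$ is a continuous
  function of $Z_n(0)$ and $Z_n'|_{[0,t]}$, so $u_n$ is
  adapted. Computing $u_n'$ by left difference quotients shows that
  $F_n\in L^2(S;H)$. With $r_n:=M_n-Z_n$ we have
  $\norm{r_n}_{V_0}\le\delta_n$, and
  \begin{equation}
    \label{eq:yn}
    y_n:=u_n+r_n=M_n-\int_0^\cdot F_n\,ds
  \end{equation}
  is an ordinary $H$-valued It\^o process belonging to $\cC$.

  \smallskip\noindent
  \emph{Step 2: a priori bound.} It\^o's formula gives
  $2\int_S\ip{F_n}{y_n}\le\E\norm{M_n(T)}^2$. Since
  $\ip{F_n}{u_n}=\varphi(u_n)+\varphi^*(F_n)$ and, by
  \eqref{eq:young}, $2\abs{\ip{F_n}{r_n}}\le\kappa+\varphi^*(F_n)$, we
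  obtain
  \begin{equation}
    \label{eq:bound}
    \sup_n\int_S\bigl(\varphi(u_n)+\varphi^*(F_n)\bigr)
    \le\sup_n\E\norm{M_n(T)}^2+\kappa T<\infty.
  \end{equation}

  \smallskip\noindent
  \emph{Step 3: the Cauchy estimate.} Carry out the same construction
  for $\tilde M\in\cM$, marking all objects with a tilde. Put
  \[
    y:=y_n-\tilde y_m,\qquad M_n-\tilde M_m=:x+\int_0^\cdot G\,dW,\qquad
    \Theta_{nm}:=\ip{F_n-\tilde F_m}{u_n-\tilde u_m}.
  \]
  By monotonicity $\Theta_{nm}\ge0$, and by It\^o's formula
  \begin{align*}
    \norm{y(t)}^2+2\int_0^t\Theta_{nm}\,ds
    &=\norm{x}^2+\int_0^t\norm{G}_{\cL^2}^2\,ds+2\int_0^t\ip{y}{G\,dW}\\
    &\quad-2\int_0^t\ip{F_n-\tilde F_m}{r_n-\tilde r_m}\,ds.
  \end{align*}
  By \eqref{eq:young}, the last term is at most
  $2(\delta_n+\delta_m)\int_0^T
  (2\kappa+\varphi^*(F_n)+\varphi^*(\tilde F_m))\,ds$,
  and the expectation of this integral is bounded by
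  \eqref{eq:bound}. By the inequalities of Davis and Young, for every
  $\varepsilon>0$ there is a constant $N_\varepsilon$ such that
  \[
    \E\sup_{s\le t}\abs[\Big]{\int_0^s\ip{y}{G\,dW}}
    \le\varepsilon\E\sup_{s\le t}\norm{y(s)}^2
    +N_\varepsilon\E\int_0^t\norm{G}_{\cL^2}^2\,ds.
  \]
  Taking $\varepsilon$ small, we arrive at
  \begin{equation}
    \label{eq:cauchy}
    \E\sup_{s\le t}\norm{y_n(s)-\tilde y_m(s)}^2+\E\int_0^t\Theta_{nm}\,ds
    \le N\E\norm{M_n(t)-\tilde M_m(t)}^2+C(\delta_n+\delta_m),
  \end{equation}
  where $N$ is absolute and $C$ does not depend on $n$ or $m$. Note
  that $M_n\to M$ in $\cC$, by Doob's inequality. Thus
  \eqref{eq:cauchy} with $\tilde M=M$ shows that $(y_n)$ converges in
  $\cC$ to a limit $u=:\Sigma M$, which does not depend on the choices
  in Step~1, and that
  \begin{equation}
    \label{eq:theta}
    \lim_{n,m\to\infty}\int_S\ip{F_n-F_m}{u_n-u_m}=0.
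  \end{equation}
  For general $\tilde M$, letting $n,m\to\infty$ in \eqref{eq:cauchy}
  gives \eqref{eq:lip}.

  \smallskip\noindent
  \emph{Step 4: passage to the limit.} Since $r_n\to0$ uniformly,
  $u_n\to u$ in $\cC$. Lemma~\ref{lm:dual} provides $\zeta_n\in\cX$
  with $L^*\zeta_n=F_n$ and
  $\int_{S\times D}K^*(\zeta_n)\le\int_S\varphi^*(F_n)$. The process
  $u_n$ is predictable also with values in $W^{1,1}_0(D)$, by Pettis'
  theorem. By \eqref{eq:bound} and (F1), along a subsequence,
  $(\zeta_n)$ and $(Lu_n)$ converge weakly in $\cX$. Call the first
  limit $\zeta$. As $L$ maps $L^1(S;W^{1,1}_0(D))$ onto a closed
  subspace of $\cX$, the process $u$ belongs to $L^1(S;W^{1,1}_0(D))$
  and the second limit is $Lu$. By (F2), $K(Lu)+K^*(\zeta)$ is
  integrable. The linear map $\zeta\mapsto\int_0^\cdot L^*\zeta\,ds$
  is bounded, hence weakly continuous, from $\cX$ to
  $L^1(\Omega;C([0,T];V_0'))$. So \eqref{eq:yn} yields the identity in
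  \eqref{eq:add}.

  \smallskip\noindent
  \emph{Step 5: identification.} Apply \eqref{eq:ibp} to $u_n$ and
  $\zeta_m$, integrate over $S$, and use first
  $F_m\in\partial\varphi(u_m)$ and then $F_n\in\partial\varphi(u_n)$:
  \begin{align*}
    \int_{S\times D}\Gamma(Lu_n,\zeta_m)
    &\le\int_S\bigl(\varphi(u_n)+\varphi^*(F_m)-\ip{F_m}{u_n}\bigr)\\
    &=\int_S\bigl(\varphi(u_n)-\varphi(u_m)-\ip{F_m}{u_n-u_m}\bigr)\\
    &\le\int_S\ip{F_n-F_m}{u_n-u_m}.
  \end{align*}
  Given $\varepsilon>0$, by \eqref{eq:theta} this is at most
  $\varepsilon$ for all large $n$ and $m$. Since $\Gamma$ is convex in
  each variable, (F2) allows us to let $n\to\infty$ with $m$ fixed,
  and then $m\to\infty$. Hence
  $\int_{S\times D}\Gamma(Lu,\zeta)\le\varepsilon$ for every
  $\varepsilon>0$, that is, $\zeta\in\partial K(Lu)$ a.e.
\end{proof}

\subsection{Uniqueness with additive noise}
The next statement is deterministic. It is the only place where (A3)
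is used.

\begin{prop}
  \label{prop:un}
  Let $M\in C([0,T];H)$. For $i=1,2$, let
  $u^i\in C([0,T];H)\cap L^1(0,T;W^{1,1}_0(D))$ and
  $\zeta^i\in L^1((0,T)\times D)^{d+1}$ solve \eqref{eq:add}, with
  $\zeta^i\cdot Lu^i\in L^1((0,T)\times D)$. Then $u^1=u^2$.
\end{prop}
\begin{proof}
  By (A3), there is a constant $c\ge1$ with $K(-a)\le c(1+K(a))$ for
  all $a$. Hence $\dom\varphi$ is symmetric, and
  \begin{equation}
    \label{eq:sym}
    \abs{a\cdot b}\le c\bigl(1+K(a)+K^*(b)\bigr)
    \qquad\forall a,b\in\erre^{d+1}.
  \end{equation}
  Extend $u^i$ and $\zeta^i$ by zero to negative times. The function
  \[
    g:=\sum_i\zeta^i\cdot Lu^i=\sum_i\bigl(K(Lu^i)+K^*(\zeta^i)\bigr)
  \]
  is integrable, and by Jensen's inequality
  \begin{equation}
    \label{eq:jensen}
    \sum_i\bigl(K(Lu^i_h)+K^*(\zeta^i_h)\bigr)\le g_h.
  \end{equation}
  Moreover, $hL^*\zeta^i_h(t)$ is an increment of $M-u^i$, so it
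  belongs to $H$. Lemma~\ref{lm:ibp} therefore applies at each time to
  each of the four pairs $(\zeta^i_h,u^l_h)$, $i,l\in\{1,2\}$. With
  $w:=u^1-u^2$ and $\zeta:=\zeta^1-\zeta^2$, bilinearity gives
  $\ip{L^*\zeta_h}{w_h}=\int_D\zeta_h\cdot Lw_h$.

  Now $w=-\int_0^\cdot L^*\zeta\,ds$ is continuous on $(-\infty,T]$
  with values in $H$. So $w_h\in C^1([0,T];H)$, with $w_h(0)=0$ and
  $w_h'=-L^*\zeta_h$, and
  \[
    \frac12\norm{w_h(t)}^2=-\int_0^t\!\!\int_D\zeta_h\cdot Lw_h.
  \]
  As $h\to0$, we have $w_h(t)\to w(t)$ in $H$, while $\zeta_h$, $Lw_h$
  and $g_h$ converge to $\zeta$, $Lw$ and $g$ in $L^1$ of
  $(0,T)\times D$. By \eqref{eq:sym} and \eqref{eq:jensen},
  $\abs{\zeta_h\cdot Lw_h}\le4c(1+g_h)$. Vitali's theorem and the
  monotonicity of $\partial K$ yield
  \[
    \frac12\norm{w(t)}^2=-\int_0^t\!\!\int_D\zeta\cdot Lw\le0.\qedhere
  \]
\end{proof}

\subsection{Well-posedness with multiplicative noise}
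For $u_0\in L^2(\Omega,\cF_0;H)$ and $v\in\cC$, set
\[
  \Lambda(u_0,v):=\Sigma\Bigl(u_0+\int_0^\cdot B(s,v(s))\,dW(s)\Bigr),
\]
which is well defined by (A1). By \eqref{eq:lip}, for all
$t\in[0,T]$,
\begin{equation}
  \label{eq:fix}
  \E\sup_{s\le t}\norm{\Lambda(u_0,v)(s)-\Lambda(\tilde u_0,\tilde v)(s)}^2
  \le N\E\norm{u_0-\tilde u_0}^2
  +NN_B^2\int_0^t\E\norm{v-\tilde v}^2\,ds.
\end{equation}
The $m$-th iterate of $\Lambda(u_0,\cdot)$ thus has squared Lipschitz
constant at most $(NN_B^2T)^m/m!$ on $\cC$. Hence $\Lambda(u_0,\cdot)$
has a unique fixed point $u$. Together with the process
$\zeta=(\eta,\xi)$ of Proposition~\ref{prop:ex}, it forms a
predictable strong solution. It has all the integrability stated in
the theorem, because
\[
  \eta\cdot\nabla u=k(\nabla u)+k^*(\eta),\qquad \xi u=j(u)+j^*(\xi)
\]
are nonnegative and their sum $K(Lu)+K^*(\zeta)$ is integrable. If
$\tilde u$ is the fixed point for $\tilde u_0$, then \eqref{eq:fix}
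and Gronwall's lemma give
\[
  \E\sup_{t\le T}\norm{u(t)-\tilde u(t)}^2
  \le Ne^{NN_B^2T}\E\norm{u_0-\tilde u_0}^2.
\]

Finally, let $(u_1,\eta_1,\xi_1)$ be any strong solution with
$u_1\in\cC$, and put $M:=u_0+\int_0^\cdot B(s,u_1(s))\,dW(s)\in\cM$.
For almost every $\omega$, Proposition~\ref{prop:un} applies to $u_1$
and $\Sigma M$. Therefore $u_1=\Lambda(u_0,u_1)$, and so $u_1=u$. The
equation then shows that $-\div\eta_1+\xi_1$ and $-\div\eta+\xi$ have
the same primitive in time, hence they coincide a.e.\ in
$\Omega\times(0,T)$. This proves Theorem~\ref{thm:main}.\qed

\begin{rmk}
  Proposition~\ref{prop:un} was used only in the last paragraph. Under
  (A1) and (A2) alone, the proof therefore still produces a
  predictable strong solution with all the integrability properties of
  Theorem~\ref{thm:main}, depending on $u_0$ in a Lipschitz continuous
  way. We make no claim about uniqueness among all strong solutions in
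  that generality.
\end{rmk}

\end{document}
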